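\documentclass[a4paper]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\DG}{DG}
\DeclareMathOperator{\lab}{lab}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\cost}{cost}

\title{Headerless Routing in Unit Disk Graphs with Logarithmic Labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\DG(V)$ be the unit disk graph of $n$ sites in the plane, with Euclidean edge lengths. A \emph{headerless routing scheme} gives each site a label and chooses every hop of a packet from two labels only: that of the current site and that of the target.

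We prove that for every $\eps\in(0,1]$ there is such a scheme with stretch $1+\eps$ and labels of $(2/\eps)^{O(1)}\log n$ bits. For fixed $\eps$, this is optimal up to a constant factor. The best previous bound, due to Mulzer and Willert, was $O(\log D\log^3 n/\log\log n)$, where $D$ is the diameter, and it needed an oracle for adjacency. Our scheme uses no oracle and works with fixed ports. It extends to disks whose radii differ by a bounded factor, and to planar graphs of bounded degree with polynomially bounded weights.
\end{abstract}

\section{Introduction}

In \emph{compact routing}, the nodes of a graph must forward a packet to its target although each of them knows very little about the graph. Two quantities measure a solution. One is the number of bits that a node stores. The other is the \emph{stretch}, the worst ratio between the length of a route and the distance of its endpoints.

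The achievable bounds depend on the model. Some schemes let the packet carry a \emph{header}, in which the nodes can record a decision or the state of a recursion. Some may renumber the ports of a node, and some may ask whether a given node is a neighbor. We allow none of this, and we count everything that a node stores as part of its label.

In general graphs, constant stretch requires polynomially many bits at some node~\cite{PU}. Trees admit exact routing with $O(\log^2n/\log\log n)$ bits~\cite{FG1,TZ}, which is tight for fixed ports~\cite{FG2}. Planar graphs admit stretch $1+\eps$ with poly-logarithmically many bits~\cite{Thorup}. Chang et al.~\cite{Doubling} reached $O(\log n)$ bits, including a header, for graphs of bounded doubling dimension. Unit disk graphs, however, can have unbounded doubling dimension.

Routing in unit disk graphs is motivated by wireless networks. Yan, Xiang, and Dragan~\cite{YXD} obtained constant stretch with $O(\log^2n)$ bits and renumbered ports. Kaplan et al.~\cite{KMRS} obtained stretch $1+\eps$ with tables of $O(\log^2n\log^2D)$ bits and a changing header. Mulzer and Willert~\cite{MW} removed the header, using labels of $O(\log D\log^3n/\log\log n)$ bits and an adjacency oracle. The conference version of their work~\cite{MW2} avoids the oracle, but has a header again and a label size exponential in $1/\eps$. Approximate \emph{distances} can be stored more compactly, by tree covers in planar graphs~\cite{Cover} and by a recent linear-size pair decomposition in unit disk graphs~\cite{BGW}. These structures do not supply next hops along the edges of the graph.

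We show that labels of $(2/\eps)^{O(1)}\log n$ bits suffice for stretch $1+\eps$, with no header and no oracle (Theorem~\ref{thm:main}). Since labels must be distinct, the dependence on $n$ is optimal. The result also holds for disks with a bounded ratio of radii, a case raised in~\cite{MW}.

As in~\cite{Thorup,CS,MW}, we use a hierarchy of separators with $O(\log n)$ levels. The difficulty is that we can afford only a constant number of bits per level, for all distance scales together. Three ideas make this possible. First, all separators are parametrized by one coordinate, the distance from a fixed vertex, which each vertex stores once. Second, consecutive separators are joined by paths that can be recognized from this coordinate and a color. Third, a packet without memory must compare candidate routes \emph{exactly}, as it might otherwise alternate between them. We show that few levels need to take part in such comparisons.

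\section{Preliminaries}

We write $d(u,v)$ for the shortest path distance, $B(v,\rho)$ for the closed ball in this metric, and $|P|$ for the length of a walk $P$. All graphs are connected, and logarithms are binary. It suffices to achieve stretch $1+O(\eps)$, so we assume that $\eps\le 1/32$ is a power of two.

\subparagraph*{Routing Schemes.}
The ports of every vertex are numbered by an adversary, with numbers below $n$. A scheme assigns a bit string $\lab(v)$ to every vertex $v$. A packet at $v$ with target $t\neq v$ leaves through a port that is a fixed function of $\lab(v)$ and $\lab(t)$. The packet must reach $t$. In particular, it never visits a vertex twice.

\subparagraph*{Disk Graphs.}
Let $V$ be a set of $n$ sites in the plane, each the center of a disk with radius in $[1/2,\Psi]$, where $\Psi\ge1$. In $\DG(V)$, two sites $u,v$ are joined by an edge of length $|uv|$ if their disks intersect. If all radii are $1/2$, this is the unit disk graph.

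\subparagraph*{Networks.}
Let $\Lambda\ge2$. A \emph{$\Lambda$-network} is an unweighted graph $G$ such that
\begin{enumerate}[(i)]
\item $|B(v,\rho)|\le\Lambda\rho^2$ for all vertices $v$ and all $\rho\ge1$; and
\item there is a planar spanning subgraph $H$ in which the endpoints of every edge of $G$ are joined by a path of length at most $\Lambda$. We fix one such path, the \emph{lift} of the edge.
\end{enumerate}
The notation $O^*(\cdot)$ hides factors polynomial in $\Lambda/\eps$. A vertex of a network has at most $\Lambda$ neighbors and stores their port numbers once. After that, a \emph{pointer} to a neighbor costs $O(\log\Lambda)$ bits.

\subparagraph*{Lanes.}
Fix a target $t$ in a network. The \emph{excess} of a directed edge $uv$ is $1+d(v,t)-d(u,t)\in\{0,1,2\}$. The excess of a walk from $u$ to $v$ is the sum over its edges, which equals its length plus $d(v,t)-d(u,t)$. A \emph{lane} is a set of vertices, each of which is either a \emph{sink} or points to a neighbor in the set, such that the pointers form no cycle. Its \emph{slack} is the largest excess of a path that follows the pointers. A lane is \emph{readable} if $\lab(v)$ and $\lab(t)$ determine whether $v$ belongs to it and, if so, the pointer of $v$.

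\begin{observation}\label{obs:lanes}
Consider a list of lanes in which every sink other than $t$ also lies in an earlier lane. Let the packet always follow the first lane that contains its current vertex. If it starts at a vertex $s$ of the $i$-th lane, then it reaches $t$, and the length of its route is at most $d(s,t)$ plus the slacks of the first $i$ lanes.
\end{observation}
\begin{proof}
A vertex other than $t$ is not a sink of the first lane that contains it. The index of the lane in use never increases, so each lane is used for one contiguous part of the route. The length of the route is $d(s,t)$ plus its excess.
\end{proof}

\section{Building Blocks}

We first reduce disk graphs to networks. Then we provide three tools for networks: hubs, a hierarchical decomposition, and bridges between its separators.

\subsection{From Disk Graphs to Networks}

For close pairs, we route in the Yao graph~\cite{Yao}.

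\begin{lemma}\label{lem:yao}
There are labels of $O(\eps^{-1}\log n)$ bits for $\DG(V)$ that determine whether $\|v-t\|_\infty\le1/2$ and, in this case, give a next hop from $v$. These hops keep the packet in the square $\|\cdot-t\|_\infty\le 1/2$ and deliver it on a path of length at most $|vt|/(1-\eps)$.
\end{lemma}
\begin{proof}
Divide the plane into cones of angle at most $\eps$ by $O(1/\eps)$ lines through the origin. For each line, a site stores its rank in the order along the normal direction, where ties get equal ranks. These ranks determine the cone that contains $t-v$. A site also stores its $x$-rank and $y$-rank, and the ranges of these ranks that its square covers. Finally, for each cone translated to $v$, the site $v$ stores the port to a nearest site in it, if that site is within distance $1$.

Let $w$ be this site for the cone of $t$, and let $w'$ be the point on the segment $vt$ with $|vw'|=|vw|$. Then $|ww'|\le\eps|vw|$. Hence $|wt|\le|vt|-(1-\eps)|vw|$ and $\|w-t\|_\infty\le\|v-t\|_\infty-(1/\sqrt2-\eps)|vw|$.
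\end{proof}

For the other pairs, we thin out the sites as in~\cite{GZ,KMRS}. The planar subgraph comes from Edelsbrunner's dual complex~\cite{Ed}.

\begin{lemma}\label{lem:sparse}
There is a set $Z\subseteq V$ such that every site $v$ has a site $v^*\in Z$ with $|vv^*|\le\eps$, and the following holds. Let $G$ arise from $\DG(Z)$ by replacing each edge $uv$ with a path of $\lceil|uv|/\eps\rceil$ edges. Then $G$ is a $\Lambda$-network with at most $\Lambda n$ vertices, for some $\Lambda=(\Psi/\eps)^{O(1)}$, and $\eps\, d_G(u,v)\le(1+O(\eps))d(u,v)+O(\eps)$ for all $u,v\in Z$.
\end{lemma}
\begin{proof}
Take a square grid whose cells have diameter $\eps$. Put into $Z$ one site from every nonempty cell, and the endpoints of one edge for every pair of cells that is joined by an edge. Each cell receives $O(\Psi^2/\eps^2)$ sites. This gives the size of $G$ and property~(i).

On a shortest $u$-$v$ path with the fewest edges, any two consecutive edges have total length more than $1$. So the path has at most $2d(u,v)+1$ edges. Replace each edge by the chosen edge between the same cells, and connect these edges inside the cells. Together with the rounding, this costs $O(\eps)$ per edge, which proves the distance bound.

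For property~(ii), enlarge the disks of $Z$ slightly, without changing $\DG(Z)$, so that adjacent disks overlap. Let $\Omega$ be the union of the open disks, and consider their power diagram. A point of $\Omega$ in the power cell of $u$ lies in the open disk of $u$. Join two sites if their power cells share an edge that meets $\Omega$. This gives a planar subgraph of $\DG(Z)$. For each $u\in Z$, choose a point $x_u$ of its open disk in the interior of some power cell, if possible its own. If this is not possible, then $u$ is still isolated, and we attach it as a leaf to the owner of that cell.

For an edge $uv$, connect $x_u$ to $x_v$ by a curve in the two open disks that avoids the vertices of the diagram. The cells along the curve give a $u$-$v$ path in the planar subgraph, all of whose sites are within Euclidean distance $O(\Psi)$ of $u$. This path has $(\Psi/\eps)^{O(1)}$ edges. We obtain $H$ from $G$ by deleting one edge from each subdivided edge that is not in the planar subgraph.
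\end{proof}

From now until Theorem~\ref{thm:network}, $G$ is a $\Lambda$-network with vertex set $V$ and $n\ge4$ vertices.

\subsection{Hubs and a Scheme for Short Distances}

We use the \emph{buffered cop decomposition} of Chang et al.~\cite{Shortcut}, stated here for $K_5$-minor-free graphs.

\begin{lemma}[\cite{Shortcut}]\label{lem:cop}
For every $\Delta>0$, the vertices of $H$ can be partitioned into \emph{supernodes}, arranged in a rooted tree, with the following properties. Here $\dom X$ is the union of the supernode $X$ and its descendants.
\begin{enumerate}[(a)]
\item $H[X]$ contains a shortest path tree of $H[\dom X]$ with $O(1)$ leaves, the \emph{skeleton}. In $H[X]$, every vertex is within distance $\Delta$ of the skeleton.
\item Of two adjacent supernodes, one is an ancestor of the other. At most four proper ancestors of $X$ are adjacent to $\dom X$, and they are all adjacent to $X$.
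\item If a proper ancestor $Y$ of $X$ is not adjacent to $X$, then every path from $\dom X$ to $Y$ in $H[\dom Y]$ is longer than $\Delta/5$.
\end{enumerate}
\end{lemma}

Consequences similar to the next lemma appear in~\cite{Filtser,BP}.

\begin{lemma}\label{lem:hubs}
There is an $N=O^*(1)$ with the following property. For every $r\ge1$ and $\delta=\eps r$, there is a set of vertices $p$, the \emph{hubs} of scale $r$, with connected sets $p\in D_p\subseteq B(p,6\Lambda r)$, such that
\begin{enumerate}[(i)]
\item every vertex lies in at most $N$ sets $D_p$; and
\item for every path $P$ of length at most $r$, some $D_p$ contains all vertices within distance $\delta$ of $P$, and $p$ is within distance $2\delta$ of $P$ in $G[D_p]$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\delta<2\Lambda$, make every vertex a hub, with $D_p=B(p,2r)$. Otherwise, apply Lemma~\ref{lem:cop} with $\Delta=\delta/4$. The hubs of a supernode $X$ are the skeleton vertices whose depth is a multiple of $\lceil\Delta\rceil$. For such a hub, $D_p$ is the ball of radius $L=6\Lambda r$ around $p$ in $H[\dom X]$.

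For (ii), take the subgraph induced by the vertices within distance $\delta$ of $P$, and let $\hat P$ consist of its vertices and the lifts of its edges. Then $H[\hat P]$ has diameter at most $5\Lambda r$. By (b), $\hat P\subseteq\dom X$ for the highest supernode $X$ that meets $\hat P$. Some hub $p$ of $X$ is within distance $2\Delta$ of $\hat P$ in $H[X]$. So $\hat P\subseteq D_p$, and $p$ is within distance $2\Delta+\Lambda+\delta\le2\delta$ of $P$ in $G[D_p]$.

For (i), fix $v$. Call a supernode $Y$ \emph{near} if $H[\dom Y]$ contains a path of length at most $L$ from $v$ to $Y$. Only near supernodes have hubs with $v\in D_p$, and by (a) each has $O(L/\Delta)$ of them. Let $\mathcal I$ be a set of consecutive supernodes on the path from the supernode of $v$ to the root, each with at most $k$ adjacent ancestors in $\mathcal I$. We show by induction on $k\le4$ that $\mathcal I$ has $O(L/\Delta)^k$ near members. This suffices, as $L/\Delta=O^*(1)$.

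Let $X_0$ be the lowest member of $\mathcal I$, and let $X_{i+1}$ be the highest ancestor in $\mathcal I$ adjacent to $X_i$. If there is none, then no higher member is near, by (b). This settles $k=0$. A path from $v$ to a near $Y\in\mathcal I$ inside $\dom Y$ leaves the domains of all $X_i$ below $Y$, in this order. When it leaves $\dom X_{i+1}$, it enters a supernode that is not adjacent to $X_i$. By (c), the part between leaving $\dom X_i$ and leaving $\dom X_{i+1}$, both edges included, is longer than $\Delta/5$. Thus only $O(L/\Delta)$ of the $X_i$ lie below $Y$. By (b), every supernode strictly between $X_i$ and $X_{i+1}$ is adjacent to $X_{i+1}$. So the induction hypothesis applies to each of these gaps.
\end{proof}

Up to a poly-logarithmic distance, we can afford explicit tree routing. The potential in the next proof is the one used in~\cite{MW}.

\begin{lemma}\label{lem:short}
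Let $R$ be a power of two. There are labels of $O^*(\log n+\log^2R)$ bits that give, for every $t$, a readable lane $U_0$ with $B(t,R/2)\subseteq U_0\subseteq B(t,R)$. Its only sink is $t$, and the pointer path from $v$ to $t$ has length at most $(1+8\eps)d(v,t)$. In particular, its slack is at most $8\eps R$.
\end{lemma}
\begin{proof}
For each hub $p$ of each scale $r=1,2,4,\dots,R$, take a breadth-first tree of $G[D_p]$ rooted at $p$. If a tree contains $v$ and $t$, its \emph{value} at $v$ is $\operatorname{depth}(t)-\operatorname{depth}(v)$ if $v$ is an ancestor of $t$, and $\operatorname{depth}(t)+\operatorname{depth}(v)$ otherwise. Let $\Phi_0(v)$ be the minimum value, and let $U_0=\{v:\Phi_0(v)\le R\}$. A vertex points towards $t$ in the first tree that attains the minimum. Each such step decreases $\Phi_0$ by at least $1$, and $\Phi_0(v)\ge d(v,t)$. If $r/2<d(v,t)\le r\le R$, then Lemma~\ref{lem:hubs} gives $\Phi_0(v)\le d(v,t)+4\eps r\le(1+8\eps)d(v,t)$.

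Each tree has $O^*(R^2)$ vertices. Name the trees greedily so that trees with roots within distance $24\Lambda R$ get different names. A name has $O^*(\log 2R)$ bits. For each of its at most $N\log 2R$ trees, $v$ stores the name, its depth, the pointers to its tree neighbors, and the preorder intervals of itself and its children. It also stores the full identifiers of its hubs of scale $R$. If $v$ and $t$ share no such hub, then $d(v,t)>R$ and $v\notin U_0$. Otherwise $d(v,t)\le12\Lambda R$, so equal names denote equal trees, and $\Phi_0(v)$ can be computed.
\end{proof}

\subsection{A Decomposition with a Common Coordinate}

Fix a vertex $o$, and let $\varphi(v)=d(o,v)$. We adapt the fundamental cycle decomposition of planar graphs~\cite{LT,Thorup}; see~\cite{YXD,CS,HHZ} for related separators in unit disk graphs. Shortest paths of $G$ may cross each other. We untangle them with random priorities, using a record-counting argument like the one for Cohen's least-element lists~\cite{Cohen}.

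\begin{lemma}\label{lem:dec}
There are a power of two $K=O(\Lambda^2\log n)$ and a binary tree $\T$ of height $h=O(\log n)$ as follows. Every node $\mu$ has an \emph{interior} $I(\mu)$ and a \emph{closure} $C(\mu)$, with $I(\mu)\subseteq C(\mu)\subseteq V$. Every node except the root has $O(1)$ paths in $G[C(\mu)\setminus I(\mu)]$, its \emph{tracks}.
\begin{enumerate}[(i)]
\item The root has interior $V$, and the leaves have empty interior. If $\nu$ is a child of $\mu$, then $I(\nu)\subseteq I(\mu)$ and $C(\nu)\subseteq C(\mu)$.
\item For each $v$, the nodes with $v\in C(\mu)$ form a nonempty union of $O^*(1)$ root-leaf paths. Each of these paths contains all nodes with $v\in I(\mu)$.
\item All neighbors of $I(\mu)$ lie in $C(\mu)$. In $G[C(\mu)]$, every vertex of $C(\mu)\setminus I(\mu)$ is within distance $K$ of a track of $\mu$.
\item On a track $q_0,q_1,\dots$, the \emph{position} $\pos(q_i)=\varphi(q_0)+i$ satisfies $\varphi(q_i)\le\pos(q_i)\le\varphi(q_i)+K$.
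\end{enumerate}
\end{lemma}
\begin{proof}
\emph{A spanning tree of $H$.} For each vertex $u$, fix a shortest path $\Pi_u$ from $o$ to $u$ in $G$, and let $\hat\Pi_u$ be the concatenation of the lifts of its edges. Give the vertices priorities by a uniformly random permutation. The \emph{owner} of $z$ is the vertex $u$ of highest priority with $z\in\hat\Pi_u$. The parent of $z\ne o$ is the vertex before the first occurrence of $z$ on this walk. When we pass to the parent, either the priority of the owner increases, or the owner stays and the first occurrence moves earlier. So we get a spanning tree $T$ of $H$ with root $o$.

Walk from a fixed vertex to the root. At each vertex $z$, examine one by one those $u$ with $z\in\hat\Pi_u$ that have not been examined before. The owner of $z$ is then the best vertex examined so far. Hence the next vertex to be examined depends only on the relative priorities of the previous ones, and the $k$-th examined vertex is the best so far with conditional probability $1/k$. The number $Y$ of owners on the walk therefore satisfies $\mathbb E[2^Y]\le\prod_{k\le n}(1+1/k)=n+1$. By Markov's inequality and a union bound, we can fix the priorities so that every root path of $T$ has at most $2\log(n+1)$ owners.

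\emph{The nodes.} Extend $H$ to a plane triangulation of maximum degree $O(\Lambda)$, which is possible by Kant and Bodlaender~\cite{KB}. The edges outside $T$ form a spanning tree of the dual graph, of maximum degree $3$. The nodes of $\T$ are subtrees of this dual tree, viewed as sets of faces. We split a subtree with at most three leaving edges at an edge that leaves at most $5/6$ of its faces on each side. We split a subtree with four leaving edges at an edge that has two of them on each side. We stop at single faces. The height is $O(\log n)$, and no node has more than four leaving edges.

The edges that separate a face in $\mu$ from a face outside $\mu$ form the symmetric difference of at most four fundamental cycles. So their endpoints, the \emph{rim} of $\mu$, form a union of $O(1)$ subpaths of root paths of $T$, which we call \emph{spines}. Let $c=4\Lambda^2$, and let $F(v)$ be the set of faces that have a vertex within $H$-distance $c$ of $v$. Put
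\[
I(\mu)=\{v:F(v)\subseteq\mu\},\qquad C(\mu)=\{v:F(v)\cap\mu\ne\emptyset\}.
\]
We have $2\le|F(v)|=O^*(1)$, and $F(u)\cap F(v)\ne\emptyset$ for every edge $uv$ of $G$. This gives (i), (ii), and the first part of (iii). Moreover, $C(\mu)\setminus I(\mu)$ consists exactly of the vertices within $H$-distance $c$ of the rim.

\emph{The tracks.} Traverse a spine away from $o$, from $a$ to $b$, and cut it into $O(\log n)$ runs with a common owner. For a vertex $z$ in a run with owner $u$, let $y(z)\in\Pi_u$ be the start of the edge whose lift contains the first occurrence of $z$, with $y(o)=o$. Then $d_H(z,y(z))\le\Lambda$, and $y(z)$ moves forward on $\Pi_u$ along the run. Replace a run from $z$ to $z'$ by a shortest $H$-path to $y(z)$, the part of $\Pi_u$ up to $y(z')$, and a shortest $H$-path to $z'$. The replacement has length at most $\varphi(z')-\varphi(z)+4\Lambda$. The images of consecutive vertices of the run are at most $2\Lambda+1$ apart on $\Pi_u$. So the replacement stays within $H$-distance $c$ of the spine, and it passes within $H$-distance $\Lambda$ of every vertex of the run.

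We get a walk from $a$ to $b$ in $C(\mu)\setminus I(\mu)$ of length at most $\varphi(b)-\varphi(a)+K'$, where $K'=O(\Lambda\log n)$. The track is the path obtained by erasing its loops. Every $a$-$b$ path has length at least $\varphi(b)-\varphi(a)$, so at most $K'$ edges are erased. Since $\varphi$ changes by at most $1$ along an edge, (iii) and (iv) hold for any $K\ge c+\Lambda+K'$.
\end{proof}

For each $v$, fix one of the paths in (ii) as its \emph{home path} $\mu_0(v),\mu_1(v),\dots$, and call the indices \emph{levels}. Define
\[
\beta_\mu(v)=d(v,V\setminus I(\mu))\qquad\text{and}\qquad\beta_\ell(v)=\beta_{\mu_\ell(v)}(v).
\]
The sequence $\beta_\ell(v)$ is nonincreasing, from $\infty$ to $0$. If $\mu$ is not the root and $v\in C(\mu)$, let $\tau_\mu(v)$ be the distance in $G[C(\mu)]$ from $v$ to the tracks of $\mu$. By (iii),
\begin{equation}\label{eq:tau}
\beta_\mu(v)\le\tau_\mu(v)\le\beta_\mu(v)+K.
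\end{equation}
Taking every $\xi$-th vertex of the tracks gives the following.

\begin{observation}\label{obs:net}
Let $\mu$ be a non-root node, let $K\le\xi\le r$ be integers, and fix an interval of length $O(r)$. There are $O(r/\xi)$ track vertices of $\mu$ such that every $v\in C(\mu)$ with $\varphi(v)$ in the interval and $\beta_\mu(v)\le r$ is within distance $\beta_\mu(v)+2\xi$ of one of them.
\end{observation}

\subsection{Bridges}

Let $\eta\le1/16$ be a power of two. Let $Q$ be a track of $\mu$, and $Q'$ a track of a child of $\mu$. Consider a path $P$ in $G[C(\mu)]$ with \emph{start} $P^-\in Q$ and \emph{end} $P^+\in Q'$. Its \emph{span} is the smallest interval that contains $\pos(P^-)$, $\pos(P^+)$, and the $\varphi$-values of all its vertices. For $z\in Q$ and $z'\in Q'$, let
\[
\cost(z,P,z')=|\pos(z)-\pos(P^-)|+|P|+|\pos(P^+)-\pos(z')|.
\]
This is the length of the walk from $z$ to $z'$ along $Q$, $P$, and $Q'$.

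We use two shifted grids on the line, as in~\cite{Chan}. For a power of two $w\ge K$, a \emph{cell} of length $w$ is a half-open interval between consecutive points that are congruent modulo $w$ to $0$ (first grid) or to $K(1+4+16+\cdots)$ (second grid). The latter sum is finite modulo $w$. Two cells of the same grid are nested or disjoint. For $w\ge4K$, the points of the two grids are at least $w/4$ apart.

\begin{lemma}\label{lem:bridges}
There is a family of $Q$-$Q'$ paths in $G[C(\mu)]$, called \emph{bridges}, colored with $\eta^{-O(1)}$ colors, such that bridges of equal color have disjoint spans and the following holds. Every color is associated with one of the grids. Let $\rho\ge K/\eta^3$ be a power of two, and suppose that $G[C(\mu)]$ has a walk of length $L\le\rho$ from $z\in Q$ to $z'\in Q'$. Then there are a bridge $B$, a cell $W^-\ni\pos(B^-)$ in the grid of its color, and a union $W\supseteq W^-$ of $O(\eta^{-2})$ consecutive cells of the same length, such that
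\begin{enumerate}[(i)]
\item $\cost(z,B,z')\le L+16\eta\rho$, and $W^-$ has length between $\eta^3\rho$ and $16\eta\rho$;
\item every span of $B$'s color that meets $W$ is contained in $W$; and
\item either $B$ is the only bridge with such a span, or $W=W^-$ and all these bridges have length at most $\eta\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
The \emph{size} $\sigma(P)$ is the least power of two that is at least $\max(|P|,K/\eta)$. The span of $P$ has length at most $2\sigma(P)$. The \emph{guard} of $P$ is its span, extended by $\eta\sigma(P)$ on both sides. Scan all $Q$-$Q'$ paths $P$ in order of nondecreasing length. Make $P$ a bridge unless an earlier bridge $B$ has $\cost(P^-,B,P^+)\le|P|+16\eta\sigma(P)$.

Suppose that a bridge $B$ has $\sigma(B)\le\eta\sigma(P)$ and that the guards of $B$ and $P$ meet. Since $\varphi$ takes consecutive values on $P$, there is a vertex $u\in P$ with $\varphi(u)$ within $2\eta\sigma(P)$ of the guard of $B$, hence within $5\eta\sigma(P)$ of both $\pos(B^-)$ and $\pos(B^+)$. Splitting $P$ at $u$ and using Lemma~\ref{lem:dec}(iv), we get $\cost(P^-,B,P^+)\le|P|+13\eta\sigma(P)$. So $P$ is not a bridge. Also, two bridges of equal size $\sigma$ cannot have both their starts and their ends within $\eta\sigma$ of each other in position. Therefore every point lies in $O(\eta^{-2}\log(1/\eta))$ guards of bridges.

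We color the bridges so that equal colors have disjoint guards, which is a coloring of an interval graph. We refine the colors so that the ratio of two sizes of one color is a power of $\eta^{-2}$. The span of a bridge $B$ lies in a cell of length $16\sigma(B)$ of at least one grid, and we make this grid part of the color.

The given walk contains a $z$-$z'$ path of size at most $\rho$. So the scan provides a bridge $B$ with $\sigma(B)\le\rho$ and the required cost. If $\sigma(B)>\eta\rho$, let $W$ be the union of the cells of length $\eta^2\rho$ that meet the span of $B$. Then $W$ lies in the guard of $B$ and meets no other span of its color.

Otherwise, let $\sigma'$ be the largest number of the form $\sigma(B)\eta^{-2k}$, $k\ge0$, that is at most $\eta\rho$. Let $W=W^-$ be the cell of length $16\sigma'$ that contains the span of $B$. Let $B'$ be a bridge of the same color whose span meets $W$. If $\sigma(B')>\sigma'$, then $\eta\sigma(B')\ge\sigma'/\eta\ge16\sigma'$, so the guard of $B'$ contains $W$ and meets the guard of $B$. This is impossible. Hence $\sigma(B')\le\sigma'$, and the span of $B'$ lies in a cell nested in $W$.
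\end{proof}

The packet must also find the start of a bridge whose exact position it does not know. For each color and each $v\in Q$ that is not a start of this color, take the smallest cell of the color's grid that contains $\pos(v)$ and such a start, if there is one. The \emph{funnel pointer} of $v$ leads along $Q$ towards the lowest start of the color in that cell. Each step shrinks the cell, or keeps it and approaches the same start. So, from any vertex with position in $W^-$, the funnel pointers stay in $W^-$ and lead to a start of $B$'s color.

\section{A Routing Scheme with Stretch {\boldmath$1+\eps$}}

Let $\eta$ be the largest power of two with $\eta\le\eps/(16N)$, and let $R$ be the least power of two with $R\ge Kh/\eta^3$. Then $R=O^*(\log^2n)$. Lemma~\ref{lem:short} handles distances up to $R/2$. From now on, a \emph{scale} is a power of two $r$ with $R\le r<4n$, and we write
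\[
\delta=\eps r,\qquad\gamma=\eta r,\qquad\text{so that }8K\le\gamma\le\delta/16.
\]
At scale $r$, the packet first follows \emph{beacons} to a \emph{gate}, which leads it onto a track of a node on the home path of $t$. It then descends this home path, from track to track, until it is close to $t$.

\subparagraph*{Slots.}
Let $a_r(v)$ be the first level with $\beta_\ell(v)\le6r$, and $b_r(v)$ the first level with $\beta_\ell(v)\le\gamma$. The levels from $a_r(v)$ to $b_r(v)$ are the \emph{slots} of $v$ at scale $r$. Their number is $m_r(v)\le h$. If $6r'\le\eta r$, then $a_{r'}(v)\ge b_r(v)$. So the scales split into $O(\log(1/\eta))$ classes, within which the slot intervals overlap only in their endpoints. Hence
\begin{equation}\label{eq:slots}
\sum_r m_r(v)=O^*(\log n).
\end{equation}
Thus $v$ may spend $O^*(m_r(v))$ bits on scale $r$.

\subparagraph*{Gates.}
For each non-root node $\nu$, fix a shortest path forest of $G[C(\nu)]$ whose roots are the track vertices of $\nu$, and assign each root to one track that contains it. The root of the tree of $v$ is the \emph{foot} of $v$. For a track $Q$ of $\nu$ and an integer $i$, the \emph{gate} $\Gamma(\nu,Q,i)$ of scale $r$ consists of the vertices $v\in C(\nu)$ with $\tau_\nu(v)\le4\gamma$ whose foot is on $Q$, with position in $[4\gamma i,4\gamma(i+1))$. With the pointers of the forest, a gate is a lane. It has slack at most $8\gamma$, and any two of its vertices are within distance $12\gamma$.

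\subparagraph*{Useful Levels.}
Fix a scale $r$. The \emph{core} of a hub $p$ is $A_p=\{v\in B(p,2r):B(v,\delta)\subseteq D_p\}$. For $t\in A_p$, fix a shortest path tree of $G$ rooted at $t$, and let $X(p,t)$ be the union of its paths from the vertices of $B(p,2\delta)$ to $t$. This set induces a subgraph of diameter at most $5r$. For such a set $X$ and any $v\in X$, let
\[
\lambda_x(X)=\min\{\ell: d(X,V\setminus I(\mu_\ell(v)))\le x\}.
\]
This does not depend on $v$: as long as the distance exceeds $x$, all of $X$ is interior to $\mu_\ell(v)$, so this node is on the home paths of all vertices of $X$. Let $J(X)=[\lambda_{2\gamma}(X),\lambda_\gamma(X)]$, and let $\ell(X)$ be the unique level in $J(X)$ that is divisible by the highest power of two. A level is \emph{useful} for $v$ if it equals $\ell(X)$ for some set $X=X(p,t)$ that contains $v$. For $v\in X$, all levels in $J(X)$ are slots of $v$.

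\begin{lemma}\label{lem:useful}
At most $M(2\log m_r(v)+3)$ levels are useful for $v$ at scale $r$, where $M=(1/\eta)^{O(1/\eta)}$.
\end{lemma}
\begin{proof}
Let $X_1,\dots,X_k$ contain $v$ and have pairwise disjoint intervals $J(X_i)$, in increasing order. We first show that $k\le M$. Let $\nu_i$ be the node at level $\lambda_\gamma(X_i)$ of the home path of $v$, and let $I_i=I(\nu_i)$. Then $I_1\supseteq\dots\supseteq I_k$. For $i\ge2$, the set $X_i$ has distance more than $2\gamma$ from $V\setminus I_{i-1}$ and at most $\gamma$ from $V\setminus I_i$. So $v\in I_{k-1}$, and there is a walk $P_i$ of length at most $6r$ from $v$ to $V\setminus I_i$ that keeps distance more than $\gamma$ from $V\setminus I_{i-1}$.

By Observation~\ref{obs:net}, there is a set $Z_j$ of $O(1/\eta)$ track vertices of $\nu_j$ such that every vertex of $B(v,6r)$ in $C(\nu_j)\setminus I_j$ is within distance $\gamma/4$ of $Z_j$. For $z\in Z_j$, let $g(z)\le j$ be the least index with $d(z,V\setminus I_{g(z)})\le\gamma/2$.

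Fix $i\ge2$, and put $j_0=k$. As long as $j_a>i$, let $x_a$ be the first vertex of $P_i$ outside $I_{j_a-1}$. Choose $z_a\in Z_{j_a-1}$ within distance $\gamma/4$ of $x_a$, and put $j_{a+1}=g(z_a)$. Since $d(z_a,V\setminus I_{i-1})>3\gamma/4$, we have $i\le j_{a+1}<j_a$. If $x_{a+1}$ is defined, then it comes after $x_a$ on $P_i$, and $d(z_a,x_{a+1})>\gamma/2$ by the definition of $g$. So $d(x_a,x_{a+1})>\gamma/4$, and we reach $i$ after $O(1/\eta)$ steps. The index $i$ is determined by $z_0,z_1,\dots$, and each $z_a$ has $O(1/\eta)$ possible values given the previous ones. Hence $k\le M$.

It follows that $M$ levels meet all intervals $J(X)$ with $v\in X$. Consider the intervals that contain one such level $\ell$. If $\ell(X)$ is an odd multiple of $2^j$, then $|\ell(X)-\ell|<2^j$, since otherwise $J(X)$ would contain a multiple of $2^{j+1}$. This leaves two values for each $j<\lceil\log m_r(v)\rceil$. At most one slot is divisible by $2^{\lceil\log m_r(v)\rceil}$.
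\end{proof}

\subparagraph*{Beacons.}
A \emph{beacon} of scale $r$ at a node $\mu$ is given by two sets $S\subseteq A\subseteq I(\mu)$. Let $f$ be the distance to $S$ in $G[A]$. The \emph{members} of the beacon are the vertices with $f\le5r$. Each member outside $S$ points to a member whose $f$-value is smaller by $1$. The \emph{level} of the beacon is the level of the children of $\mu$. There are two kinds.

\emph{Gate beacons.} For each gate $\Gamma$ of a child of $\mu$, at level $\ell$, we take $A=\{v\in I(\mu):\ell\text{ is useful for }v\}$ and $S=A\cap\Gamma$.

\emph{Hub beacons.} Say that a hub $p$ is \emph{cut} at a node $\mu$ of level $\ell-1$ if $A_p\cap I(\mu)$ contains a vertex $x$ with $\beta_\ell(x)\le\delta/4$, and this happens at no proper ancestor of $\mu$. In this case, we take $A=A_p\cap I(\mu)$ and $S=A\cap B(p,2\delta)$.

Following the home path of a vertex $v\in A_p$, we see that $v$ lies in exactly one of these sets $A$, and that $\beta_{\ell-1}(v)>\delta/4$ for its level $\ell$. Thus every path in $A_p$ stays in a single set $A$. Also, $\beta_\ell(v)\le d(v,x)+\delta/4\le6r$. So, for both kinds, the level of a beacon is a slot of each member.

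\begin{lemma}\label{lem:beacons}
With $O^*(m_r(v))$ bits in the label of each vertex $v$, the following is possible. A target $t$ can name any beacon of scale $r$ of which it is a member, using $O^*(\log 2m_r(t))$ bits. From these names and the two labels, one can tell which named beacons contain $v$, find the pointers of $v$ in them, and exactly compare their $f$-values at $v$, shifted by given multiples of $\delta$, with each other and with $r$.
\end{lemma}
\begin{proof}
On the members of one beacon, $\varphi$ varies by at most $12r$. We claim that only $O^*(1)$ beacons at $\mu$ have a member with $\varphi$ in a given interval of length $O(r)$. There are $O(1/\eta)$ such gate beacons. For a hub beacon, apply Observation~\ref{obs:net} with $\xi=\delta/4$ to both children of $\mu$. The vertex $x$ from the definition is within distance $\delta$ of one of $O(1/\eps)$ track vertices, and this track vertex lies in $D_p$ because $x\in A_p$. So there are $O(N/\eps)$ such hub beacons.

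Hence we can color the beacons at $\mu$ with $O^*(1)$ colors so that two beacons get different colors if they have members whose $\varphi$-values differ by at most $12r$. The name of a beacon is its slot and its color. For each slot, $v$ lists the beacons of which it is a member, with the color, the pointer, and $\lfloor f(v)/\delta\rfloor$. Then $v$ is a member of a named beacon at $\mu$ if and only if $\mu$ is on its home path, $|\varphi(v)-\varphi(t)|\le12r$, and $v$ lists the color at that level. The home paths, the values of $\varphi$, and the ranges of slots are stored separately (Lemma~\ref{lem:size}).

For the comparisons, $v$ also stores the rank of each remainder $f(v)\bmod\delta$ among these remainders, where ties get equal ranks. If $v$ is a member of $k$ beacons, this takes $O(k\log 2k)$ bits. Let $m=m_r(v)$. We have $k\le N+O(u/\eta)$, where $u\le m$ is the number of useful levels. If $m\le M^2$, then $k=O^*(m)$ and $\log 2k=O^*(1)$. Otherwise, Lemma~\ref{lem:useful} gives $k=O^*(\sqrt m\log m)$. In both cases, $k\log 2k=O^*(m)$.
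\end{proof}

\subparagraph*{The Beacon Lane.}
Fix a target $t$ and a scale $r$, and write $\mu_\ell=\mu_\ell(t)$. We \emph{select} the at most $N$ hubs $p$ such that $t$ is a member of a hub beacon of $p$. For such a hub, let $X=X(p,t)$ and $\ell_0=\ell(X)$. Then $X\subseteq I(\mu_{\ell_0-1})$, and some vertex of $X$ has $\beta_{\mu_{\ell_0}}\le2\gamma$. Follow the tree path from this vertex to $t$, and let $x$ be the last vertex on it with $\beta_{\mu_{\ell_0}}(x)\le2\gamma$. All later vertices are in $I(\mu_{\ell_0})$, so $x\in C(\mu_{\ell_0})$. By \eqref{eq:tau}, $x$ lies in a gate $\Gamma_p$ of $\mu_{\ell_0}$. The level $\ell_0$ is useful for all vertices of $X$, so they are all members of the beacon of $\Gamma_p$. In particular, $t$ is a member.

We give this gate beacon, and the hub beacon of $p$ that contains $t$, an \emph{offset} each. The \emph{value} of a beacon at a member is $f$ plus the offset. For the gate beacon, the offset is the least multiple of $\delta$ that is at least $\max_{v\in\Gamma_p}d(v,t)$. For the hub beacon, it is the least multiple of $\delta$ that exceeds all values of the gate beacon on $B(p,2\delta)$. Let $\Phi_r(v)$ be the minimum value at $v$ of these beacons, over all selected hubs, and let
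\[
U_r=\{v:\Phi_r(v)<r\}.
\]
The sinks of $U_r$ are its vertices in the gates $\Gamma_p$. Every other vertex follows the first beacon that attains the minimum.

\begin{lemma}\label{lem:up}
$U_r$ is a lane with slack at most $11\delta$, and it contains $B(t,r/2)$.
\end{lemma}
\begin{proof}
If $v\in U_r$ is not a sink, then the chosen beacon has $f(v)>0$. Indeed, $f(v)=0$ in a gate beacon puts $v$ into the gate, and $f(v)=0$ in a hub beacon means that the corresponding gate beacon has a smaller value. So each step decreases $\Phi_r$ by at least $1$. By the choice of the offsets, $\Phi_r(v)\ge d(v,t)$.

For a selected hub $p$, the vertex $x$ lies on a shortest path from $B(p,2\delta)$ to $t$. So every vertex of $B(p,2\delta)$ reaches $x$ inside $X$ in at most $d(p,t)+6\delta-d(x,t)$ steps. The offset of the gate beacon is at most $d(x,t)+12\gamma+\delta\le d(x,t)+2\delta$. Hence the offset of the hub beacon is at most $d(p,t)+9\delta$.

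Now let $d(v,t)\le r$, and apply Lemma~\ref{lem:hubs} to a shortest $v$-$t$ path. For some hub $p$, this path lies in $A_p$ and contains a vertex $w\in B(p,2\delta)$. So $v$ and $t$ are members of the same hub beacon of $p$, and
\[
\Phi_r(v)\le d(v,w)+d(p,t)+9\delta\le d(v,t)+11\delta.
\]
Since $11\delta<r/2$, we get $B(t,r/2)\subseteq U_r$. A pointer path from $v$ to $v'$ has length at most $\Phi_r(v)-\Phi_r(v')\le d(v,t)+11\delta-d(v',t)$, which bounds the slack.
\end{proof}

\subparagraph*{The Descent.}
It remains to lead the packet from each gate to the vicinity of $t$. We use two further kinds of lanes. A \emph{bridge lane} consists of the bridges of one color whose spans meet an interval $W$ as in Lemma~\ref{lem:bridges}, directed from start to end. A \emph{track lane} consists of the vertices of one track whose positions lie in the convex hull of an \emph{arrival interval} and a \emph{departure cell}. Outside the departure cell, its vertices point along the track towards that cell. Inside the cell, they either follow the funnel pointers of a given color or are all sinks.

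\begin{lemma}\label{lem:down}
For each selected hub $p$, there is a sequence of lanes that starts with $\Gamma_p$ and continues with track lanes and bridge lanes, such that
\begin{enumerate}[(i)]
\item the sinks of each lane lie in the next one, and the sinks of the last lane lie in $B(t,r/4)$;
\item the slacks sum to $O(\gamma)$; and
\item the sequence can be described by $O^*(m_r(t))$ bits, given $\varphi(t)$ and the home path and slots of $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x$ and $\ell_0$ be as above, and put $b=b_r(t)\ge\ell_0$ and $m=m_r(t)$. Let $z_{\ell_0}$ be the foot of $x$, on the track $Q_{\ell_0}$. If $b=\ell_0$, then $x=t$, and the construction below consists of the gate and a single track lane.

If $b>\ell_0$, let $P$ be the walk that goes from $z_{\ell_0}$ through the forest to $x$, then along the tree path to $t$, and then along a shortest path to a nearest vertex $y_b\notin I(\mu_b)$. Its length is at most $d(x,t)+5\gamma\le4r$. Let $y_{\ell_0}=z_{\ell_0}$. For $\ell_0<\ell<b$, we have $z_{\ell_0}\notin I(\mu_\ell)$ and $t\in I(\mu_\ell)$, and we let $y_\ell$ be the last vertex outside $I(\mu_\ell)$ on the part of $P$ up to $t$. The vertices $y_\ell$ occur on $P$ in this order. We have $y_\ell\in C(\mu_\ell)\setminus I(\mu_\ell)$, and from $y_\ell$ on, $P$ stays in $C(\mu_\ell)$. For $\ell>\ell_0$, choose a vertex $z_\ell$ on a track $Q_\ell$ of $\mu_\ell$ within distance $K$ of $y_\ell$ in $G[C(\mu_\ell)]$. Thus $G[C(\mu_\ell)]$ contains a walk from $z_\ell$ to $z_{\ell+1}$, of some length $L_\ell$, and $\sum_\ell L_\ell\le|P|+2Km\le d(x,t)+O(\gamma)$. In all cases, $d(z_b,t)\le\gamma+K$.

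Let $u$ be the least power of two that is at least $r/m$, and let $\rho_\ell$ be the least power of two that is at least $\max(L_\ell,u)$. Then $\rho_\ell\ge R/h\ge K/\eta^3$ and $\sum_\ell\rho_\ell=O(r)$. For $\ell_0\le\ell<b$, Lemma~\ref{lem:bridges}, applied to $z_\ell$, $z_{\ell+1}$, and $\rho_\ell$, gives $B_\ell$, $W_\ell^-$, and $W_\ell$.

After $\Gamma_p$, the sequence alternates between a track lane on $Q_\ell$ and the bridge lane given by $W_\ell$ and the color of $B_\ell$. It ends with a track lane on $Q_b$. The first arrival interval is the interval of the gate. For $\ell>\ell_0$, the arrival interval consists of the positions within $16\eta\rho_{\ell-1}$ of $\pos(B_{\ell-1}^+)$, rounded outwards to multiples of $\eta\rho_{\ell-1}$. It contains the ends of all bridges of the previous lane. For $\ell<b$, the departure cell is $W_\ell^-$, with the funnel pointers for the color of $B_\ell$. The last departure cell is the cell of length $\gamma$ in the first grid that contains $\pos(z_b)$, and its vertices are sinks. They are within distance $3\gamma$ of $t$. This proves (i).

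For (ii), consider the walk $D$ from $z_{\ell_0}$ to $z_b$ that uses the bridges $B_\ell$ and goes directly along the tracks between them. Its length is at most
\[
\sum_\ell\cost(z_\ell,B_\ell,z_{\ell+1})\le\sum_\ell(L_\ell+16\eta\rho_\ell)\le d(x,t)+O(\gamma).
\]
It starts within distance $O(\gamma)$ of $x$ and ends within distance $O(\gamma)$ of $t$, so its excess is $O(\gamma)$. Put $\rho_{\ell_0-1}=\rho_b=r$. A pointer path in either lane of level $\ell$ consists of directed edges of the corresponding part of $D$ and of $O(\eta(\rho_{\ell-1}+\rho_\ell))$ other edges. Every edge has excess between $0$ and $2$. Summing over the lanes gives $O(\gamma)+O(\eta r)=O(\gamma)$.

For (iii), we store $\ell_0$, the numbers $\log(\rho_\ell/u)$, and the numbers $\lfloor\varphi(z_\ell)/u\rfloor$. We encode the first of the latter relative to $\lfloor\varphi(t)/u\rfloor$, and each further one relative to its predecessor. With a self-delimiting code, this takes $O(m+\sum_\ell\log(\rho_\ell/u))=O(m)$ bits, because $\sum_\ell\rho_\ell/u=O(m)$. The endpoints of $W_\ell$, of $W_\ell^-$, and of the next arrival interval lie within $O(\rho_\ell)$ of $\varphi(z_\ell)$, on grids of spacing at least $\eta^3\rho_\ell$. So they need $O^*(1)$ more bits per level, as do the colors and the indices of the tracks. The gate and the last departure cell need $O^*(1)$ bits relative to $\varphi(t)$.
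\end{proof}

\subparagraph*{The Labels.}
We can now collect the information in the labels.

\begin{lemma}\label{lem:size}
There are labels of $O^*(\log n)$ bits that make $U_0$, all lanes $U_r$, and all lanes from Lemma~\ref{lem:down} readable, for every target.
\end{lemma}
\begin{proof}
The label of $v$ contains the global parameters, its port numbers, $\varphi(v)$, and the label from Lemma~\ref{lem:short}. It contains the monotone sequences $a_r(v)$ and $b_r(v)$, encoded by their differences in unary. For each scale, it contains the data from Lemma~\ref{lem:beacons} and, for use when $v$ is the target, the names and offsets of the selected beacons and the descriptions from Lemma~\ref{lem:down}. By \eqref{eq:slots}, all this takes $O^*(\log n)$ bits. Once the home path is added, $U_r$ is readable.

The label also describes the subtree of $\T$ formed by the $O^*(\log n)$ nodes $\mu$ with $v\in C(\mu)$, with the home path marked. At each of these nodes, it stores the following.

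\emph{Tracks.} For each track of $\mu$ through $v$, we store the pointers along the track, the funnel pointers, and $\lfloor\pos(v)/K\rfloor-\lfloor\varphi(v)/K\rfloor\in\{0,1\}$. All interval endpoints in a track lane are multiples of $K$, so track lanes are readable.

\emph{Bridges.} For each pair of tracks and each color, we store whether $v$ lies on a bridge of this color, and its pointer. By Lemma~\ref{lem:bridges}(ii), $v$ is in a bridge lane if and only if it has the right color and $\varphi(v)\in W$.

\emph{Gates.} Let $e_\mu$ be the least integer $e\ge0$ with $\tau_\mu(v)\le2^eK$. We store $e_\mu$, the forest pointer, the track of the foot $q$, and the difference $\lfloor\pos(q)/(2^{e_\mu}K)\rfloor-\lfloor\varphi(v)/(2^{e_\mu}K)\rfloor$, which has absolute value at most $2$. Since $4\gamma/K$ is a power of two, this determines membership in every gate of $\mu$, at every scale.

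Apart from $e_\mu$, these are $O^*(1)$ bits per node. By \eqref{eq:tau}, passing to a child increases $\tau$ by at most $K$, and hence $e_\mu$ by at most $1$. So the total variation of $e_\mu$ along a root-leaf path is $O(\log n)$. Encoding the differences in unary takes $O^*(\log n)$ bits in total.
\end{proof}

\subparagraph*{The Routing Function.}
For a target $t$, we list the lanes as follows. First comes $U_0$, then the scales in increasing order. Within a scale $r$, we list the sequences from Lemma~\ref{lem:down} one after the other, each in reverse order, and then $U_r$. The packet follows the first lane that contains its current vertex.

\begin{theorem}\label{thm:network}
Every $\Lambda$-network with $n$ vertices has a headerless routing scheme with stretch $1+O(\eps)$ and labels of $(\Lambda/\eps)^{O(1)}\log n$ bits.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:size} gives the label size. The sinks of $U_r$ lie in gates of scale $r$. The sinks of the last lane of a descent lie in $B(t,r/4)$, hence in $U_{r/2}$, or in $U_0$ if $r=R$. Together with Lemma~\ref{lem:down}(i), this shows that Observation~\ref{obs:lanes} applies.

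If the source $s$ is in $U_0$, the stretch is at most $1+8\eps$. Otherwise $d(s,t)>R/2$, and there is a scale $r$ with $2d(s,t)\le r<4d(s,t)$. Then $s\in U_r$. The slacks of the lanes up to $U_r$ sum to at most
\[
8\eps R+\sum_{r'\le r}\bigl(11\eps r'+N\cdot O(\eta r')\bigr)=O(\eps r)=O(\eps)\,d(s,t).\qedhere
\]
\end{proof}

We return to disk graphs and obtain the main result.

\begin{theorem}\label{thm:main}
Let $0<\eps\le1$. Every unit disk graph with $n$ sites has a routing scheme with stretch $1+\eps$ and labels of $(2/\eps)^{O(1)}\log n$ bits. The scheme uses fixed ports, no header, and no adjacency oracle. For disks with radii in $[1/2,\Psi]$, the same holds with $(2\Psi/\eps)^{O(1)}\log n$ bits. Every scheme of this kind, whatever its stretch, needs a label of at least $\log n-1$ bits.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:network} to the network $G$ of Lemma~\ref{lem:sparse}, choosing $v^*=v$ for $v\in Z$. A site $v$ stores its label from Lemma~\ref{lem:yao}, the port to $v^*$, and the $G$-label of $v^*$. If $v\in Z$, it also stores the ports of its at most $\Lambda$ edges in $\DG(Z)$.

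If $\|v-t\|_\infty\le1/2$, we use Lemma~\ref{lem:yao}. Otherwise, a site $v\notin Z$ sends the packet to $v^*$, and a site $v\in Z$ takes the edge whose subdivision contains the next hop towards $t^*$ in $G$. A route in $G$ never repeats a vertex, so it traverses this subdivided edge completely. The packet thus follows the route in $G$ from $s^*$ to $t^*$ until it enters the square around $t$, at the latest in $t^*$. From there, it pays at most $1/(1-\eps)$ times the Euclidean distance to $t$.

If $s$ is in the square, the stretch is at most $1/(1-\eps)$. If not, then $d(s,t)>1/2$, and the route has length at most
\[
(1+O(\eps))\bigl(\eps\,d_G(s^*,t^*)+2\eps\bigr)\le(1+O(\eps))d(s,t)+O(\eps)=(1+O(\eps))d(s,t).
\]
Rescaling $\eps$ gives the upper bound. For the lower bound, two targets with the same label would receive the same hops from every source, so the packet could not stop at both. Hence the $n$ labels are distinct.
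\end{proof}

\begin{corollary}
Every planar graph with $n$ vertices, maximum degree $\Delta$, and edge weights in $[1,W]$ has a headerless routing scheme with fixed ports, stretch $1+\eps$, and labels of $(2\Delta/\eps)^{O(1)}\log(nW)$ bits.
\end{corollary}
\begin{proof}
Replace each edge of weight $w$ by a path of $\lceil w\max(n,1/\eps)\rceil$ edges. Up to scaling, this changes distances by a factor of at most $1+\eps$. A ball of radius $\rho<n/2$ contains at most one original vertex and has $O(\Delta\rho)$ vertices. A larger ball has $O(n\rho)=O(\rho^2)$ vertices. So the new graph is an $O(\Delta)$-network, and we simulate the scheme of Theorem~\ref{thm:network} as above.
\end{proof}

\section{Conclusion}

For fixed $\eps$, the label size needed for headerless routing with stretch $1+\eps$ in unit disk graphs is $\Theta(\log n)$. Compared with the scheme of Mulzer and Willert~\cite{MW}, this saves a factor of $\log D\log^2n/\log\log n$ and removes the adjacency oracle, while the dependence on $1/\eps$ stays polynomial. Our labels are also asymptotically smaller than the storage used by the schemes with headers~\cite{KMRS,MW2} and by the constant-stretch scheme of Yan et al.~\cite{YXD}. On the other hand, our exponent of $1/\eps$ is much larger than in~\cite{MW,KMRS}, and we have not analyzed the preprocessing time. The best dependence on $\eps$ remains open.

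Some restriction on the radii is necessary for logarithmic labels. Every tree is a disk graph, and a headerless route in a tree must be the shortest path. So the lower bound of $\Omega(\log^2n/\log\log n)$ bits for fixed ports~\cite{FG2} applies to general disk graphs. It would be interesting to know whether it can be matched there.

\end{document}
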